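\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}

\title[Interacting particles: ergodicity of degenerate thermostats]{Ergodicity of degenerate thermostats for systems of interacting particles in a periodic box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider interacting particles in a periodic box, coupled to a thermostat with very degenerate noise: stochastic velocity rescaling (in its jump or its diffusive form), the Nos\'e--Hoover--Langevin thermostat, or dissipative particle dynamics. We prove that the law of the process converges in total variation to the Gibbs measure, from almost every initial state, if and only if the forces span the space of velocities. This covers Lennard-Jones systems and the standard model of dissipative particle dynamics, for any number of particles, at any density and in any dimension $d\ge2$. For potentials without singularities we identify the states from which the Gibbs measure cannot be reached. For a generic such potential, diffusive velocity rescaling converges exponentially fast from every state. The main tools are a regeneration scheme developed for systems of spiking neurons and Kronecker's theorem.
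\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long time behavior of the stochastic thermostats of molecular dynamics. More precisely, we ask whether the thermostats that use the least noise really sample the Gibbs measure.

A thermostat is a perturbation of Newton's equations which leaves the Gibbs measure invariant. A simulation computes time averages, so invariance is not enough: the process has to be ergodic. Without noise this often fails, both for Hamiltonian flows \cite{MM} and for the Nos\'e--Hoover equations \cite{LLM}. With an independent noise on every velocity coordinate it is well understood, see \cite{MSH} and \cite{HM} for Langevin dynamics and \cite{EL} for the Andersen thermostat. Such a noise, however, damps the collective motions one often wants to observe, and much weaker perturbations are widely used instead. Stochastic velocity rescaling \cite{BDP,BP}, which has a precursor in \cite{Heyes}, multiplies all velocities by one common random factor. The Nos\'e--Hoover--Langevin thermostat \cite{SDC,LNT} applies one Brownian motion to an auxiliary friction coefficient. Dissipative particle dynamics \cite{HK,EW} applies noise only between nearby particles, along the line joining them.

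We study these processes on a flat torus, which is the configuration space of a simulation with periodic boundary conditions. The potential may be singular at collisions, and elsewhere we only need a locally Lipschitz force. Our goal is a necessary and sufficient condition for convergence to equilibrium. It turns out that the only obstruction is a translation symmetry. In particular, once the total momentum is set to zero, a single scalar noise makes any Lennard-Jones system ergodic.

In the literature, ergodicity of these thermostats has been proved in special situations. Leimkuhler, Noorizadeh and Theil \cite{LNT} treat the Nos\'e--Hoover--Langevin thermostat for harmonic potentials, under a non-resonance condition. Herzog \cite{Her} treats general potentials, but adds noise to all velocities. Shardlow and Yan \cite{SY} prove geometric ergodicity of dissipative particle dynamics in dimension one and at high density; see \cite{LS} for a discussion of this restriction. As far as we know, the problem has remained open for dissipative particle dynamics in dimension $d\ge2$, and for the other thermostats applied to anharmonic many-particle systems. There are two difficulties. First, H\"ormander's condition involves brackets of an order which grows with the number of particles, and it fails at symmetric configurations. Second, the usual forces are not smooth enough for these brackets to exist. Similar questions arise for piecewise deterministic samplers without velocity refreshment \cite{PdW,BVD,BRZ}.

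Our starting point is the way in which Hodara, Krell and L\"ocherbach \cite{HKL}, following Duarte and Ost \cite{DO}, regenerate a network of spiking neurons. No single jump of their process creates a density. They therefore prescribe a finite sequence of jumps, in a fixed order and in short time windows, chosen so that the final state depends on the jump times through a map whose linear part is triangular. A second argument leads every initial state to the set where this sequence can start. We keep both steps and replace spikes by \emph{kicks}, that is, short periods during which the force changes the velocity while the position hardly moves. In \cite{HKL} the triangular structure comes from the reset of a neuron. Here it comes from the age of a kick, since a very old kick acts essentially on the position alone. Kronecker's theorem allows us to place the kicks wherever we wish, so that no bracket has to be computed. Two further ideas are borrowed from control theory: extreme controls isolate parts of the drift \cite{JK}, and a covering property which is stable under uniform perturbations can replace a Jacobian \cite{AKSS}.

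Section \ref{sec:model} defines the four processes and states the results. Theorem \ref{th:main} is the criterion for ergodicity, Theorem \ref{th:trap} describes the exceptional initial states, and Theorem \ref{th:exp} gives exponential convergence. Corollary \ref{cor:part} applies the criterion to particle systems. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:trap} and \ref{sec:exp}.

\section{The model}\label{sec:model}

\subsection{The dynamics}
Let $\T=\R^n/\Lambda$ be a flat torus of dimension $n\ge2$, and let $\Lambda^*$ be the dual lattice. By a \emph{subtorus} we mean a translate of a closed connected subgroup. We fix a finite, possibly empty, union $\Sigma$ of subtori of codimension at least $2$, which represents the collisions, and put $Q=\T\setminus\Sigma$. Masses and temperature are equal to $1$; this can be arranged by changing the lattice and multiplying the potential by a constant.

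We denote by $q\in Q$ the position, by $p\in\R^n$ the velocity and by $V:Q\to\R$ the potential. For $p\neq0$ we write $\rho=|p|$ and $\omega=p/\rho$. Fix $\gamma,\mu>0$. In all four models $dq=p\,dt$, and $W$, $W_\alpha$ are independent real Brownian motions.

\smallskip
\noindent{\bf (R) Random rescaling.} We have $dp=-\nabla V(q)\,dt$ between the jumps of a Poisson process of rate $\gamma$. At each jump, $\omega$ is kept and $\rho$ is replaced by the norm of an independent standard Gaussian vector of $\R^n$. Nothing happens if $p=0$.

\smallskip
\noindent{\bf (S) Stochastic velocity rescaling.}
\[
dp=-\nabla V(q)\,dt+\omega\Big[\gamma\Big(\frac{n-1}{\rho}-\rho\Big)dt+\sqrt{2\gamma}\,dW\Big].
\]
This is the process of \cite{BDP,BP}, with relaxation time $1/(2\gamma)$.

\smallskip
\noindent{\bf (N) Nos\'e--Hoover--Langevin.} There is an additional variable $\xi\in\R$, and
\[
dp=-\nabla V(q)\,dt-\xi p\,dt,\qquad
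d\xi=\frac{|p|^2-n}{\mu}\,dt-\gamma\xi\,dt+\sqrt{2\gamma/\mu}\,dW .
\]

\noindent{\bf (D) Dissipative particle dynamics.} Given finitely many fields $f_\alpha:Q\to\R^n$,
\[
dp=-\nabla V(q)\,dt+\sum_\alpha f_\alpha(q)\Big[-\gamma\, f_\alpha(q)\cdot p\,dt+\sqrt{2\gamma}\,dW_\alpha\Big].
\]

\begin{ass}\label{ass:1}~\\
1. $V$ is $C^1$ and bounded from below, and $\nabla V$ is locally Lipschitz on $Q$.\\
2. In case (D), the $f_\alpha$ are bounded and locally Lipschitz on $Q$, and $\nabla V=\sum_\alpha a_\alpha f_\alpha$ for some locally bounded measurable functions $a_\alpha$.
\end{ass}

The state space $E$ is $Q\times\R^n$ for (R) and (D), $Q\times(\R^n\setminus\{0\})$ for (S), and $Q\times\R^n\times\R$ for (N). The process $(Z_t)$ is well defined up to a lifetime $\zeta$, at which we kill it. We put $P_t(z,A)=\Pp_z(Z_t\in A,\ t<\zeta)$. The Gibbs measure $\pi$ is the probability measure on $E$ with density proportional to $e^{-H}$, where $H=V+|p|^2/2$, with the additional term $\mu\xi^2/2$ in case (N). It is equivalent to the Lebesgue measure $\Leb$. The following fact is classical for smooth coefficients; we prove it in Section \ref{sec:inv}.

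\begin{prop}\label{prop:inv}
Under Assumption \ref{ass:1}, $\zeta=\infty$ almost surely from $\pi$-almost every state, and $\pi$ is invariant. If $\Sigma=\emptyset$, then $\zeta=\infty$ almost surely from every state.
\end{prop}

\subsection{Ergodicity results}
Define a family of vector fields on $Q$ by
\[
\F=\{-\nabla V\}\ \text{ in cases (R), (S), (N)},\qquad \F=\{\pm f_\alpha\}\ \text{ in case (D)}.
\]

\begin{ass}\label{ass:2}
The vectors $f(q)$, for $f\in\F$ and $q\in Q$, span $\R^n$.
\end{ass}

For the first three models, this says that $V$ is not invariant under any one-parameter group of translations.

We call a state \emph{free} if $k\cdot p\ne0$ for all $k\in\Lambda^*\setminus\{0\}$ and the line $q+\R p$ does not meet $\Sigma$. Almost every state is free, see Lemma \ref{lem:free}. We write $\|\cdot\|_{TV}$ for the total variation norm.

\begin{theo}\label{th:main}
Consider any of the four models, under Assumptions \ref{ass:1} and \ref{ass:2}.

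(i) For $\pi$-almost every $z$,
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}\|P_t(z,\cdot)-\pi\|_{TV}=0 .
\end{equation}
For every $\varphi\in L^1(\pi)$ and $\pi$-almost every $z$, we have $t^{-1}\int_0^t\varphi(Z_r)\,dr\to\pi(\varphi)$, $\Pp_z$-almost surely.

(ii) There is a non-empty open set $B'\subset E$ such that, for every free state $z$,
\begin{equation}\label{eq:minor}
\Leb|_{B'}\ll P_t(z,\cdot)\quad\text{for all sufficiently large }t .
\end{equation}

(iii) Every invariant probability measure is the sum of a multiple of $\pi$ and of a measure which gives no mass to the free states.

Conversely, if Assumption \ref{ass:1} holds but Assumption \ref{ass:2} does not, then \eqref{eq:conv} fails for every $z$.
\end{theo}

In the absence of singularities we can say exactly when \eqref{eq:minor} holds. A subtorus $S\ne\T$ is called \emph{trapping} if all fields of $\F$ are tangent to $S$ at all points of $S$. A state is \emph{tangent to $S$} if $q\in S$ and $p$ is parallel to $S$.

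\begin{theo}\label{th:trap}
Consider any of the four models, under Assumptions \ref{ass:1} and \ref{ass:2}, with $\Sigma=\emptyset$. Let $z$ be a state with $p\neq0$. If $z$ is tangent to a trapping subtorus $S$, then $Z_t$ is tangent to $S$ for all $t$, and so its law is singular with respect to $\pi$. Otherwise \eqref{eq:minor} holds.
\end{theo}

\begin{theo}\label{th:exp}
Consider (S) under Assumption \ref{ass:1}, with $\Sigma=\emptyset$ and $n\ge3$. There are constants $C,c>0$ such that
\begin{equation}\label{eq:exp}
\|P_t(z,\cdot)-\pi\|_{TV}\le C\big(|p|^2+|p|^{-1/2}\big)e^{-ct}\quad\text{for all }z\in E,\ t\ge0,
\end{equation}
if and only if there is no trapping subtorus of positive dimension. This condition holds for a residual set of potentials in $C^2(\T)$.
\end{theo}

\subsection{Particle systems}
Take $N\ge2$ particles with masses $m_i$, positions $x_i\in\R^d/\ell\Z^d$ and velocities $v_i$, where $d\ge2$. Suppose that $V$ is invariant under simultaneous translation of all particles. As is customary, we set the total momentum to zero and identify configurations which differ by such a translation. With the metric $\sum m_i|v_i|^2$, this gives a flat torus $\T$ of dimension $n=d(N-1)$. The set $\Sigma$ is the union of the subtori $\{x_i=x_j\}$, each of codimension $d$.

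In dissipative particle dynamics, $\alpha$ runs over the pairs $i<j$. Let $r_{ij}$ and $e_{ij}$ be the length and the direction of the shortest representative of $x_i-x_j$. The field $f_{ij}$ has the component $w(r_{ij})e_{ij}/m_i$ at $i$, the component $-w(r_{ij})e_{ij}/m_j$ at $j$, and no others. The weight $w\ge0$ is bounded, locally Lipschitz on $]0,\infty[$, not identically zero, and vanishes beyond some $r_c<\ell/2$.

\begin{cor}\label{cor:part}
Let $V$ satisfy the first part of Assumption \ref{ass:1}. Then (i), (ii) and (iii) of Theorem \ref{th:main} hold, for all $N$, $\ell$ and masses, in each of the following cases.

(a) The model is (R), (S) or (N), and $V\to+\infty$ at $\Sigma$.

(b) The model is (R), (S) or (N), and $V=\sum_{i<j}\phi_{ij}(x_i-x_j)$, where each $\nabla\phi_{ij}$ is bounded and its values span $\R^d$.

(c) The model is (D), and $V=\sum_{i<j}\phi_{ij}(r_{ij})$, where $|\phi_{ij}'|$ is bounded by a multiple of $w$ on each compact subset of $]0,\infty[$.
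\end{cor}

Case (a) contains the Lennard-Jones potential, either periodized or truncated with a Lipschitz force. Case (c) contains the standard model, in which $w(r)=(1-r/r_c)_+$ and $\phi_{ij}'$ is proportional to $w$.

\begin{proof}
Let $c=(c_1,\dots,c_N)$ be orthogonal to all fields of $\F$. We have to show that all $c_i$ are equal.

In case (a), $V$ is constant on each segment of direction $c$ in $Q$. If $c_i\ne c_j$, some such segment ends at a point of $\{x_i=x_j\}$, which contradicts $V\to+\infty$.

In case (b), the functions $(c_i-c_j)\cdot\nabla\phi_{ij}(x_i-x_j)$ are bounded, centered and pairwise independent under the uniform law. Their sum vanishes, hence so does each of them.

In case (c), the second part of Assumption \ref{ass:1} is immediate. Moreover, $(c_i-c_j)\cdot e_{ij}=0$ whenever $w(r_{ij})>0$, and $e_{ij}$ takes all directions on this set.
\end{proof}

\begin{rem}
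For radial potentials of range less than $\ell/2$, the words ``almost every'' cannot be removed, at any density. Indeed, particles placed on a line parallel to an axis, with velocities along this line, never leave it. Thus convergence from every initial state is false in dimension $d\ge2$. We obtain no rate of convergence outside the setting of Theorem \ref{th:exp}. We do not treat time discretizations, nor model (D) with forces of longer range than the noise.
\end{rem}

\section{Regeneration and convergence to equilibrium -- Proof of Theorem \ref{th:main}}\label{sec:main}

Assumptions \ref{ass:1} and \ref{ass:2} are in force, except in Section \ref{sec:inv} and in the proof of the converse, which use only the first. We begin with the two steps of \cite[Section 3.1]{HKL}, carried out for an idealized motion. We then show that each thermostat can imitate this motion.

\subsection{Regeneration}\label{sec:regen}
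The idealized motion takes place in $Q\times\R^n$ and has two moves. A \emph{flight} of duration $\tau>0$ maps $(q,p)$ to $(q+\tau p,p)$. A \emph{kick} of amplitude $s>0$, with a field $f\in\F$, maps $(q,p)$ to $(q,p+sf(q))$. A \emph{path} is a finite sequence of moves, each seen as a motion along a segment. A path is \emph{regular} if $q\in Q$ and $p\ne0$ along all these segments. Regularity is preserved by small changes of the initial state and of the amplitudes, and the end point depends continuously on them.

By Kronecker's theorem, if $(q,p)$ is free, then $\{q+\tau p:\tau\ge\tau_0\}$ and $\{q-\tau p:\tau\ge\tau_0\}$ are dense in $\T$ for every $\tau_0$. A flight from a free state is regular and ends at a free state.

\begin{lem}\label{lem:free}
Let $q\in Q$. The set of $p$ such that $(q,p)$ is not free is a countable union of proper linear subspaces. In particular, if $(q,p)$ is free and $g\in\R^n$, then $(q,p+sg)$ is free for all but countably many $s$.
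\end{lem}

\begin{proof}
The lift of $\Sigma$ to $\R^n$ is a countable union of affine spaces $y+L$ of codimension at least $2$. Each $L$ lies in $k^\perp$ for some $k\in\Lambda^*\setminus\{0\}$. The line $q+\R p$ meets $y+L$ if and only if $p\in L'\setminus L$, where $L'=L+\R(y-q)\ne\R^n$. So the set in question is the union of the $k^\perp$ and of the $L'$. A line through a point outside a subspace meets this subspace at most once.
\end{proof}

The next proposition provides a sequence of kicks whose amplitudes act on all directions of the phase space. Near a given point, we identify $\T\times\R^n$ with $\R^{2n}$.

\begin{prop}\label{prop:regen}
There is a sequence of $2n+1$ flights of fixed durations, separated by $2n$ kicks of amplitudes $s=(s_1,\dots,s_{2n})$, with the following property. Denote by $\Gamma(z,s)$ the end point of the path started at $z$. There exist $r>0$, an invertible matrix $M$, a point $z_1$ and an open ball $B$ such that, for $z\in\overline B$ and $|s-s^0|\le r/2$, where $s^0=(r,\dots,r)$, the path is regular and
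\begin{equation}\label{eq:linear}
\big|M^{-1}(\Gamma(z,s)-z_1)-(s-s^0)\big|\le r/8 .
\end{equation}
\end{prop}

\begin{proof}
Fix a free state $z_*=(q_*,p_*)$, and consider the flight which ends there. Choose $y_j\in Q$ and $f^j\in\F$ such that the matrix $F$ with columns $f^1(y_1),\dots,f^n(y_n)$ is invertible, and put $f^{n+j}=f^j$. The $j$-th kick will use $f^j$ and take place a time $\theta_j$ before the end, where $\theta_1>\dots>\theta_{2n}>0$. Put
\[
g_j=f^j(q_*-\theta_jp_*),\qquad
M=\begin{pmatrix}\theta_1g_1&\cdots&\theta_{2n}g_{2n}\\ g_1&\cdots&g_{2n}\end{pmatrix}.
\]
By Kronecker's theorem we can choose $\theta_{n+1},\dots,\theta_{2n}$ such that $F'=(g_{n+1},\dots,g_{2n})$ is invertible. We keep these values fixed. By the same theorem we can let $\theta_1>\dots>\theta_n$ tend to infinity in such a way that $q_*-\theta_jp_*\to y_j$. If we divide the $j$-th column of $M$ by $\theta_j$ for $j\le n$, the resulting matrix converges to the block triangular matrix
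\[
\begin{pmatrix}F&*\\0&F'\end{pmatrix}.
\]
Hence we can fix the $\theta_j$ so that $M$ is invertible.

Let the total duration of the flights be some $T>\theta_1$, and put $z_0=(q_*-Tp_*,p_*)$. For $z=(q,p)$ we have exactly
\[
\Gamma(z,s)=(q+Tp,p)+\sum_{j=1}^{2n}s_j\big(\theta_jg_j(z,s),\,g_j(z,s)\big),
\]
where $g_j(z,s)$ is the value of $f^j$ at the position of the $j$-th kick. As $(z,s)\to(z_0,0)$, the path converges to the regular flight from $z_0$ to $z_*$, and $g_j(z,s)\to g_j$. Therefore
\[
\Gamma(z,s)=z_*+Ms+O(|z-z_0|)+o(|s|).
\]
It remains to take $r$ small, $z_1=z_*+Ms^0$, and $B$ the ball of center $z_0$ and radius $r^2$.
\end{proof}

We now show that the regeneration set $B$ can be reached. Since amplitudes are positive, we need the following observation.

\begin{lem}\label{lem:cone}
Every vector of $\R^n$ is a finite linear combination, with non-negative coefficients, of vectors $f(y)$ with $f\in\F$ and $y\in Q$.
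\end{lem}

\begin{proof}
In case (D) this is Assumption \ref{ass:2}. In the other cases, if the claim fails, these combinations form a convex cone contained in a half-space. So there is $c\ne0$ with $c\cdot\nabla V\ge0$ on $Q$. As $\Sigma+\R c$ is a null set, we get $V(q+tc)\ge V(q)$ for almost every $q$ and all $t>0$. Both sides have the same law when $q$ is uniform on $\T$, so they are equal almost everywhere. By continuity $c\cdot\nabla V=0$, which contradicts Assumption \ref{ass:2}.
\end{proof}

\begin{prop}\label{prop:control}
From any free state, there is a regular path to any non-empty open subset of $Q\times\R^n$.
\end{prop}

\begin{proof}
Let $\mathcal V$ be the set of velocities of those free states which can be reached from the given one by a regular path. Take $p\in\mathcal V$, $s>0$, $f\in\F$ and $y\in Q$ with $f(y)\ne0$. We claim that $p+sf(y)\in\overline{\mathcal V}$.

Suppose first that $p$ is not parallel to $f(y)$. We fly to a point $y'$ close to $y$, where $f(y')$ is still not parallel to $p$. There we kick with an amplitude close to $s$, chosen by Lemma \ref{lem:free} so that the new state is free. The velocity does not vanish during this kick, and the claim follows.

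Suppose now that $p$ is parallel to $f(y)$. Since $n\ge2$, there is a non-empty open set on which some field of $\F$ is not parallel to $p$. We fly to this set and give a small kick. This yields elements of $\mathcal V$ which are arbitrarily close to $p$ and not parallel to $f(y)$, and the first case applies.

Thus $\overline{\mathcal V}$ is stable under addition of the vectors $sf(y)$. By Lemma \ref{lem:cone}, $\overline{\mathcal V}=\R^n$. Given a non-empty open set $O_1\times O_2$, we first reach a free state with velocity in $O_2$, and then fly to $O_1$.
\end{proof}

\subsection{Imitating flights and kicks}
Put $m=\dim E$. Let $D\subset\R^m$ be a closed ball and $\K\subset E$ a compact set. Consider a sequence of $k\ge1$ moves in which the durations are constant, and each amplitude is either a constant or a coordinate of $s\in D$ which is positive on $D$. Suppose that the path is regular for all $z\in\K$ and $s\in D$, and let $\Gamma(z,s)$ be its end point. In case (N), we complete $\Gamma(z,s)$ by a value $\xi_1(s)$ of $\xi$, which is either $0$ or $s_m$.

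\begin{lem}\label{lem:imit}
For every $\eta>0$ there is a non-empty open interval $I\subset\,]0,\infty[$ with the following property. For all $t\in I$ and $z\in\K$, there exist a probability space, an event $G$ of positive probability and, on $G$, a random continuous map $\Psi:D\to E$, such that

(a) $|\Psi(s)-\Gamma(z,s)|\le\eta$ for all $s\in D$;

(b) $\Psi$ maps Lebesgue null subsets of the interior of $D$ to null sets;

(c) if $P_t(z,A)=0$, then $\Pp(G\cap\{\Psi(s)\in A\})=0$ for every $s\in D$.
\end{lem}

\begin{proof}
\emph{Step 1: changing the speed.} This step concerns (R), (S) and (N). Given a positive function of time $\lambda$, solve
\begin{equation}\label{eq:lambda}
\dot q=\lambda\tilde p,\qquad \dot{\tilde p}=-\lambda^{-1}\nabla V(q),
\end{equation}
starting from the position and velocity of $z$. Wherever $\lambda$ is smooth, $p=\lambda\tilde p$ satisfies
\begin{equation}\label{eq:scaled}
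\dot q=p,\qquad \dot p=-\nabla V(q)+(\dot\lambda/\lambda)\,p .
\end{equation}
Let $t=k\eps$, and split $[0,t]$ into $k$ intervals of length $\eps$. On the $j$-th interval let $\lambda$ be a constant $\lambda_j$. We take $\lambda_j=\tau/\eps$ if the $j$-th move is a flight of duration $\tau$, and $\lambda_j=\eps/\sigma$ if it is a kick of amplitude $\sigma$. When the interval is rescaled to length $1$, equation \eqref{eq:lambda} becomes, respectively,
\[
\dot q=\tau\tilde p,\quad\dot{\tilde p}=-\frac{\eps^2}{\tau}\nabla V(q),
\qquad\text{or}\qquad
\dot q=\frac{\eps^2}{\sigma}\tilde p,\quad\dot{\tilde p}=-\sigma\nabla V(q).
\]
By Gronwall's lemma, the solution converges to the idealized path as $\eps\to0$, uniformly in $(z,s)\in\K\times D$. So there is $\eps_0$ such that, for $\eps<\eps_0$, the solution stays in a compact subset of $Q\times(\R^n\setminus\{0\})$ and ends within $\eta/3$ of the end point of the path. We put $I=\,]0,k\eps_0[$, and fix $t=k\eps\in I$ and $z\in\K$.

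\smallskip
\emph{Step 2: model (R).} Let $\lambda=1$ before time $0$ and after time $t$. By \eqref{eq:scaled}, $(q,p)$ follows the Hamiltonian flow, except at the instants $j\eps$, $0\le j\le k$, where the speed is reset to some value $\rho_j(s)>0$. These values are Lipschitz functions of $s$.

Replace the instants $j\eps$ by independent times, each uniform in a window of length $\delta$ adjacent to $j\eps$ and contained in $]0,t[$. Replace $\rho_j(s)$ by $\rho_j(s)(1+\delta U_j)$, where the $U_j$ are further independent variables, uniform on $[0,1]$. Let $\Psi(s)$ be the resulting state at time $t$, and let $G$ be the whole probability space.

For small $\delta$, property (a) holds by continuity and $\Psi$ is Lipschitz, which gives (b). With positive probability, process (R) has exactly $k+1$ jumps in $[0,t]$. Given this event, the ordered jump times and the new speeds have a strictly positive joint density. This gives (c).

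\smallskip
\emph{Step 3: controls for the diffusions.} Each of the three diffusions has the form
\begin{equation}\label{eq:form}
dY=b(Y,U)\,dt,\qquad dU=g(Y)\big(c(Y,U)\,dt+dW\big),
\end{equation}
with $b$ and $g$ locally Lipschitz and $c$ locally bounded. For (S), we take $U=\rho$ and $Y=(q,\omega)$, so that
\[
\dot q=\rho\omega,\qquad \dot\omega=-\rho^{-1}\big(\nabla V-(\omega\cdot\nabla V)\omega\big).
\]
For (N), we take $U=\xi$ and $Y=(q,p)$. In both cases $g$ is a positive constant. For (D), we take $U=p$, $Y=q$ and $W=(W_\alpha)$. The matrix $g$ has the columns $\sqrt{2\gamma}f_\alpha$, and $c$ exists by the second part of Assumption \ref{ass:1}.

We construct deterministic controls $u^s$ on $[0,t]$ which are bounded, and Lipschitz in $s$ uniformly in time, such that the solutions of
\begin{equation}\label{eq:control}
\dot Y=b(Y,U),\qquad\dot U=g(Y)u^s
\end{equation}
started at $z$ stay in a compact subset of $E$ and end within $2\eta/3$ of $\Gamma(z,s)$.

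For (S), replace the step function of Step 1 by $\lambda=e^h$, where $h=\sum_j\chi_j\log\lambda_j$. Here $\chi_j$ is smooth with values in $[0,1]$, is supported in the interior of the $j$-th interval, and equals $1$ there outside a set of length $\delta$. As $\delta\to0$, the functions $\lambda$ and $1/\lambda$ stay bounded and converge in $L^1$. So the solution of \eqref{eq:lambda} converges, uniformly in time and in $s$. Moreover $\lambda(0)=\lambda(t)=1$. Fix a small $\delta$. The solution of \eqref{eq:scaled} then solves \eqref{eq:control}, with $gu^s=\dot\rho=-\omega\cdot\nabla V+\dot h\rho$ evaluated along this solution.

For (N), let $\xi_0$ be the initial value of $\xi$, and add $\xi_0\psi_0+\xi_1(s)\psi_1$ to $h$. Here $\psi_0$ and $\psi_1$ are smooth, bounded by $\delta$ and zero at both ends of $[0,t]$, and their derivatives at $(0,t)$ are $(-1,0)$ and $(0,-1)$ respectively. Then $\xi=-\dot h$ goes from $\xi_0$ to $\xi_1(s)$. By \eqref{eq:scaled}, we may take $gu^s=-\ddot h$.

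For (D), equation \eqref{eq:control} reads $\dot q=p$, $\dot p=\sqrt{2\gamma}\sum_\alpha f_\alpha(q)u^s_\alpha$. We replace a flight of duration $\tau$ by the control $0$ during a time $\tau+\eps$. We replace a kick of amplitude $\sigma$ with the field $\pm f_\alpha$ by the control $\sqrt{2\gamma}\,u_\alpha=\pm\sigma/\eps$ during a time $\eps$, the other components being $0$. As in Step 1, the solution converges to the idealized path as $\eps\to0$, uniformly on $\K\times D$. If $T$ is the total duration of the flights, we can thus take $I=\,]T,T+k\eps_0[$ for some $\eps_0>0$.

\smallskip
\emph{Step 4: adding the noise.} We lift $q$ to $\R^n$ and, for (S), regard $\omega$ as a vector of $\R^n$. Let $\K'$ be a compact neighborhood of the trajectories of \eqref{eq:control}, $s\in D$, on which the coefficients are defined. Modify $b$ and $g$ away from $\K'$ so that they become bounded and globally Lipschitz. Let $Z^s=(Y^s,U^s)$ solve
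\begin{equation}\label{eq:noisy}
dY=b(Y,U)\,dt,\qquad dU=g(Y)(u^s\,dt+dW),\qquad Z^s_0=z,
\end{equation}
with the same Brownian motion for all $s$. The Burkholder--Davis--Gundy inequality and Gronwall's lemma give, for every $a\ge2$,
\[
\Ee\sup_{[0,t]}|Z^s-Z^{s'}|^a\le C_a|s-s'|^a .
\]
Take $a>m$. By Kolmogorov's criterion, $s\mapsto Z^s$ has a continuous version with values in the space of continuous paths. The difference quotients of $s\mapsto Z^s_t$ are bounded in $L^a(\Pp\otimes\Leb)$. Hence this map belongs almost surely to the Sobolev space $W^{1,a}$ of the interior of $D$. Let $\Psi(s)$ be $Z^s_t$, written in the original coordinates. A continuous $W^{1,a}$ map between spaces of dimension $m<a$ sends null sets to null sets \cite{MaMi}. This gives (b).

Since $b$ is bounded, $g(Y^s)$ is Lipschitz in time with a deterministic constant. Integration by parts therefore gives
\[
\sup_{t'\le t}\Big|\int_0^{t'}g(Y^s)\,dW\Big|\le C\sup_{[0,t]}|W| .
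\]
The event $G=\{\sup_{[0,t]}|W|\le\delta'\}$ has positive probability for each $\delta'>0$. By Gronwall's lemma, on $G$ the process $Z^s$ stays within $C'\delta'$ of the solution of \eqref{eq:control}. After removing a null set from $G$, this holds for all rational $s$, and so for all $s$ by continuity. For small $\delta'$ we obtain (a), and all the $Z^s$ stay in the interior of $\K'$ on $G$.

Finally, until the exit from $\K'$, the drifts of \eqref{eq:form} and \eqref{eq:noisy} differ by $g(Y)$ times a bounded process. By Girsanov's theorem, the laws of the two processes, stopped at this exit or at time $t$, are equivalent. This gives (c).
\end{proof}

\subsection{Invariant measure -- Proof of Proposition \ref{prop:inv}}\label{sec:inv}
Let $L$ be the generator of one of the three diffusions. Then $LH$ equals
\[
\gamma(n-\rho^2),\qquad \gamma-n\xi-\gamma\mu\xi^2,\qquad
\gamma\sum_\alpha\big(|f_\alpha|^2-(f_\alpha\cdot p)^2\big)
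\]
in cases (S), (N) and (D) respectively. So $LH$ is bounded from above, while $H$ is bounded from below. It follows that $p$ and $\xi$ are almost surely bounded on $[0,t\wedge\zeta[$.

In case (S), as long as $q$ stays in a compact subset of $Q$ and $\rho$ stays bounded, $\rho/\sqrt{2\gamma}$ solves the equation of a Bessel process of dimension $n\ge2$ with an additional bounded drift. By Girsanov's theorem it does not reach $0$. Consequently, in all three cases, $\zeta<\infty$ implies that $q_t$ converges to a point of $\Sigma$ as $t\uparrow\zeta$. For (R), the same follows from the conservation of $H$ between jumps. This proves the last assertion.

For the diffusions, integration by parts gives $\pi(L\varphi)=0$ for all $\varphi\in C_c^\infty(E)$. By Echeverr\'{\i}a's theorem \cite[Chapter 4, Theorem 9.17]{EK}, the martingale problem for $L$ then has a stationary solution with marginal law $\pi$. By local uniqueness, this solution is our process up to time $\zeta$. In particular $\pi P_t\le\pi$. Put $\chi(q)=(1-\mathrm{dist}(q,\Sigma)/\eps)_+$. On $\{\zeta\le t\}$, the function $\chi(q_\cdot)$ tends to $1$ at time $\zeta$. Hence
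\[
\Pp_\pi(\zeta\le t)\le\pi(\chi)+\frac t\eps\int|p|\,1_{\{\mathrm{dist}(q,\Sigma)\le\eps\}}\,d\pi=O(\eps),
\]
because $e^{-V}$ is bounded and $\Sigma$ has codimension at least $2$. Thus $\zeta=\infty$ almost surely, and $\pi P_t=\pi$.

By Liouville's theorem, the Hamiltonian flow killed at $\Sigma$ maps $\pi$ to a measure bounded by $\pi$. The same estimate then shows that this flow is complete almost everywhere and preserves $\pi$. The jumps of (R) also preserve $\pi$, and we conclude by conditioning on their times. \qed

\subsection{Convergence to equilibrium}\label{sec:conv}
We apply Lemma \ref{lem:imit} to the path of Proposition \ref{prop:regen}, with $\K=\overline B$ and $D$ the closed ball of center $s^0$ and radius $r/2$. In case (N) we first add one coordinate: $\xi_1(s)=s_m$, the last coordinates of $s^0$ and $z_1$ are $r$, the matrix $M$ becomes $M\oplus1$, and $B$ becomes $B\times\,]-1,1[$. Then \eqref{eq:linear} still holds.

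Choose $\eta$ so small that, on $G$, the continuous function
\[
e(s)=M^{-1}(\Psi(s)-z_1)-(s-s^0)
\]
is bounded by $r/4$. For $|v|<r/4$, the map $s\mapsto s^0+v-e(s)$ sends $D$ into its interior. By Brouwer's theorem it has a fixed point $s$, and then $\Psi(s)=z_1+Mv$. So on $G$, the image of the interior of $D$ under $\Psi$ contains the open set
\[
B'=\{z_1+Mv:\ |v|<r/4\},
\]
which depends neither on $z$ nor on $t$.

Suppose that $P_t(z,A)=0$. By (c) and Fubini's theorem, $\Psi^{-1}(A)$ is a null set almost surely on $G$. By (b), $A\cap B'$ is a null set. We have proved that
\begin{equation}\label{eq:doeblin}
\Leb|_{B'}\ll P_t(z,\cdot)\quad\text{for all }z\in B\text{ and }t\in I .
\end{equation}

Next, let $z$ be any state from which a regular path leads to $B$. By Proposition \ref{prop:control}, this includes all free states. The same path is regular and leads to $B$ from all points of a compact neighborhood $\K_z$ of $z$. We apply (a) and (c) of Lemma \ref{lem:imit}, with constant amplitudes and $\xi_1=0$. This gives a non-empty open interval $J_z$ such that
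\begin{equation}\label{eq:reach}
P_t(y,B)>0\quad\text{for all }y\in\K_z\text{ and }t\in J_z .
\end{equation}

Choose a free state $z'\in B'$. By \eqref{eq:doeblin} and \eqref{eq:reach}, we have $P_t(y,B)>0$ for all $y\in B$ and $t\in I+J_{z'}$. The finite sums of elements of this open interval contain a half-line. Hence there is $t_0$ such that $P_t(y,B)>0$ for all $y\in B$ and $t\ge t_0$. Using \eqref{eq:reach} and \eqref{eq:doeblin} once more, we obtain \eqref{eq:minor} for every state from which a regular path leads to $B$. This proves (ii).

For (i) we use the following form of Doob's theorem, due to Kulik and Scheutzow \cite{KS}. Let $P$ be a Markov kernel on a Polish space, with invariant probability measure $\pi$. Suppose that for $\pi\otimes\pi$-almost every $(z,z')$ there is an integer $j$ such that $P^j(z,\cdot)$ and $P^j(z',\cdot)$ are not mutually singular. Then $\|P^j(z,\cdot)-\pi\|_{TV}\to0$ for $\pi$-almost every $z$.

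By (ii), this applies to $P_1$, completed by a cemetery state. The distance to $\pi$ is non-increasing in $t$, so \eqref{eq:conv} follows. In particular the stationary process is ergodic, and Birkhoff's theorem gives the convergence of time averages.

For (iii), write an invariant probability measure as $\nu=\nu_a+\nu_s$, with $\nu_a\ll\pi$ and $\nu_s$ carried by a null set $A$. Since $\pi$ is invariant, $\nu_aP_t$ is absolutely continuous. It is bounded by $\nu$, hence by $\nu_a$, and it has the same mass as $\nu_a$. So $\nu_a$ and $\nu_s$ are both invariant. By (i), $\nu_a$ is a multiple of $\pi$. For $\nu_s$-almost every $z$, we have $P_j(z,E\setminus A)=0$ for all integers $j$. By (ii), such a state is not free.

Finally, suppose that some $c\neq0$ is orthogonal to all the vectors $f(q)$. In case (D), $c\cdot p$ is constant. In the other cases, $c\cdot p$ is only multiplied by positive factors. So its sign is conserved in all four models, whereas $\pi(c\cdot p>0)=\pi(c\cdot p<0)=1/2$. Hence \eqref{eq:conv} fails. This completes the proof of Theorem \ref{th:main}. \qed

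\section{Proof of Theorem \ref{th:trap}}\label{sec:trap}

Let $S$ be trapping. Then $\nabla V$ is tangent to $S$, and so are the $f_\alpha$ in case (D). The equations can therefore be solved within the set of states tangent to $S$, and the jumps of (R) preserve this set. The first assertion follows from uniqueness.

For $p\ne0$, denote by $L_p$ the smallest subspace which contains $p$ and is spanned by vectors of $\Lambda$. It is the orthogonal complement of $\{k\in\Lambda^*:k\cdot p=0\}$. By Kronecker's theorem, the half-line $q+\R_+p$ is dense in the subtorus $q+L_p$. As $\Sigma$ is empty, $(q,p)$ is free if and only if $L_p=\R^n$.

Suppose that $z$ is tangent to no trapping subtorus, and put $S_0=q+L_p$. If $S_0\ne\T$, then $S_0$ is not trapping. So some $f\in\F$ fails to be tangent to $S_0$ on a non-empty open subset of $S_0$. We fly to a point $y$ of this subset. For all $s$ outside a countable set,
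\[
\{k\in\Lambda^*:k\cdot(p+sf(y))=0\}=\{k\in\Lambda^*:k\cdot p=k\cdot f(y)=0\}.
\]
We kick with such an amplitude $s$, small enough for the kick to be regular. The new velocity $p'$ satisfies $L_{p'}\supset L_p+\R f(y)$.

The subtorus $S_1=y+L_{p'}$ contains $S_0$ and has a larger dimension. In particular $z$ is tangent to $S_1$, so $S_1$ is not trapping and we can repeat the construction. After at most $n-1$ kicks we reach a free state. By Proposition \ref{prop:control}, a regular path then leads from $z$ to $B$. We saw in Section \ref{sec:conv} that this implies \eqref{eq:minor}. \qed

\section{Proof of Theorem \ref{th:exp}}\label{sec:exp}

\subsection{Speed of convergence}
The condition is necessary by the first paragraph of Section \ref{sec:trap}, which does not use Assumption \ref{ass:2}. Suppose from now on that it holds.

We first check Assumption \ref{ass:2}. If $c\cdot\nabla V=0$ for some $c\ne0$, and $q_0$ is a minimum of $V$, then $V$ is minimal on $S=q_0+L_c$. So $\nabla V=0$ on $S$. Either $S$ is trapping, or $S=\T$, in which case every proper subtorus is trapping. Both are excluded.

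By Theorem \ref{th:trap}, \eqref{eq:minor} holds for every $z\in E$. The chain with kernel $P_1$ is therefore irreducible with respect to $\Leb|_{B'}$, and aperiodic. It is a Feller chain, because the coefficients are locally Lipschitz and there is no explosion. For a Feller chain which is irreducible with respect to a measure whose support has non-empty interior, all compact sets are petite \cite[Proposition 6.2.8]{MT}.

The function $\mathcal W=\rho^2+\rho^{-1/2}\ge1$ has compact sublevel sets in $E$, and
\begin{align*}
L\rho^2&=-2\rho\,\omega\cdot\nabla V+2\gamma(n-\rho^2),\\
L\rho^{-1/2}&=\tfrac12\rho^{-3/2}\,\omega\cdot\nabla V-\tfrac\gamma2\big(n-\tfrac52\big)\rho^{-5/2}+\tfrac\gamma2\rho^{-1/2}.
\end{align*}
Since $\nabla V$ is bounded and $n\ge3$, we get $L\mathcal W\le-\gamma\mathcal W+C$, and hence $P_1\mathcal W\le e^{-\gamma}\mathcal W+C/\gamma$. An irreducible aperiodic chain with such a drift towards a petite set is $\mathcal W$-uniformly ergodic \cite[Theorem 16.0.1]{MT}. This gives \eqref{eq:exp} at integer times, and then at all times by monotonicity.

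\subsection{Generic potentials}
Fix a subspace $L_0$ spanned by vectors of $\Lambda$, with $0<\dim L_0<n$. Choose $k\ne0$ orthogonal to $L_0$, and points $y_0,\dots,y_n\in L_0$ which are distinct modulo $\Lambda$. For $V\in C^2(\T)$ put
\[
\Theta_V(q)=\big(k\cdot\nabla V(q+y_j)\big)_{0\le j\le n}\in\R^{n+1}.
\]
If $q+L_0$ is trapping, then $\Theta_V(q)=0$. The set of $V$ for which $\Theta_V$ has no zero is open, because $\T$ is compact. We show that it is dense.

By compactness, there is a finite-dimensional space $\mathcal S$ of smooth functions such that, for every $q$, the linear map $h\mapsto\Theta_h(q)$ from $\mathcal S$ to $\R^{n+1}$ is onto. The set
\[
\{(h,q)\in\mathcal S\times\T:\ \Theta_{V+h}(q)=0\}
\]
is then a $C^1$ manifold of dimension $\dim\mathcal S-1$. Its projection on $\mathcal S$ is a null set. So $\Theta_{V+h}$ has no zero for some arbitrarily small $h$. There are countably many subspaces $L_0$, and the intersection of the corresponding open dense sets is the required residual set. \qed

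\end{document}
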